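# Coding radii and Markov representations of finitely dependent processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Holroyd–Liggett 1‑dependent 4‑coloring and 2‑dependent 3‑coloring of ℤ are finitary factors of i.i.d. with exponential tails. This disproves a conjecture of Holroyd and of Holroyd–Hutchcroft–Levy. We then construct a stationary 1‑dependent process on six letters for which every finitary coding has infinite mean radius. This process is not a function of any stationary countable-state Markov chain, which settles the remaining case of a question of de Valk.

## 1. Introduction

A stationary process $X=(X_i)_{i\in\mathbb Z}$ is **$k$-dependent** if $(X_i)_{i<0}$ and $(X_i)_{i\ge k}$ are independent. It is a **$q$-coloring** if $X_i\in\{1,\dots,q\}$ and $X_i\ne X_{i+1}$ almost surely.

A **finitary coding** of $X$ is a shift-equivariant map $\Phi$ and an i.i.d. process $U$, on any state space, such that $\Phi(U)$ has the law of $X$ and $\Phi(U)_0$ is almost surely determined by $U_{[-R,R]}$ for some finite random $R$. The least such $R$ is the **coding radius**.

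### Previous results

Holroyd and Liggett [HL] constructed stationary $k$-dependent $q$-colorings for the critical pairs $(k,q)=(1,4)$ and $(2,3)$. By a theorem of Schramm, none exists for $(1,3)$; see [HL].

* Holroyd [H] coded the 4‑coloring with a power-law tail and infinite mean radius.
* Holroyd, Hutchcroft and Levy [HHL20] obtained exponential tails for $(1,5)$, $(2,4)$ and $(3,3)$. Both [H] and [HHL20] conjecture that no coloring with $(k,q)=(1,4)$ or $(2,3)$ has a coding with $\mathbb ER<\infty$.
* Spinka [S] proved that every 1‑dependent process on ℤ has a coding with $\mathbb P(R>r)\le 8/r$. This was the best bound for the 4‑coloring. On the basis of the conjecture, he expected finite mean to be impossible in general. To my knowledge, no example was known.
* De Valk asked whether every 1‑dependent process is a function of a Markov chain (his Problem 8, quoted in [HL, §1]). The answer is no for finite chains [HL], and the countable case is recorded there as open. Berbee and Bradley [BB] had given a counterexample among countably valued processes with a strong mixing property.

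### New results

**Theorem A.** The Holroyd–Liggett 1‑dependent 4‑coloring and 2‑dependent 3‑coloring have finitary codings with $\mathbb P(R>r)\le Ce^{-cr}$ for some $C,c>0$. Each is a function of a stationary countable-state Markov chain.

Thus the conjecture fails in both of its open cases. Exponential tails are attainable for every pair $(k,q)$ for which a stationary $k$-dependent $q$-coloring exists.

**Theorem B.** There is a stationary 1‑dependent process $X$ on six letters with the following properties.

(a) Every finitary coding of $X$ satisfies
$$\mathbb P(R>r)\ \ge\ \frac{c}{r(\log^* r)^2}$$
for all large $r$, where $c>0$ is absolute and $\log^*$ is the iterated logarithm. In particular, $\mathbb ER=\infty$.

(b) $X$ is not equal in law to $(f(\Xi_i))_{i\in\mathbb Z}$ for any stationary countable-state Markov chain $\Xi$ and any function $f$.

So Spinka's bound is sharp up to a factor $O((\log^*r)^2)$, even for finite alphabets.

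### Method

There is a loose parallel with the reverse juggling chain of Ayyer and Linusson [AL]. Their chain prepends a letter at each step. It becomes exactly stationary after finitely many steps, even when its transition probabilities are replaced by generic weights. They prove this by lumping an enriched chain of independent letters.

Finite dependence is the same kind of exact forgetting. For Theorem A we enrich the coloring with independent labels, and find places where lumping erases the hidden colors. For Theorem B we use a family that is 1‑dependent for generic weights, and choose the weights at random.

## 2. Proof of Theorem A

Fix $(k,q)\in\{(1,4),(2,3)\}$, and let $\mathsf{HL}$ be the law of the Holroyd–Liggett coloring.

Consider two differently colored sites with only uncolored sites between them. To **fill** this gap, visit the uncolored sites in uniformly random order. Give each a uniformly random color different from those of its nearest colored neighbors on the two sides.

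Besides the $k$-dependence of $\mathsf{HL}$, we use one published fact.

**Necklace theorem** [HHL18, Theorem 1]. Color the cycle $\mathbb Z/n$, $n\geq3$, by the same rule, starting with no colored sites. Then any $n-k$ consecutive colors have the same law as $n-k$ consecutive colors under $\mathsf{HL}$.

**Lemma 1.** Let $S\subset\mathbb Z$ contain each site independently with probability $1/2$. Color the points of $S$, in order, with an independent sequence $Y\sim\mathsf{HL}$, and fill the gaps independently. The result has law $\mathsf{HL}$.

*Proof.* As in [H], generate the visiting order from i.i.d. uniform times in $[0,1]$, here on $\mathbb Z/n$. Let $S_n$ be the set of sites with time at most $1/2$. Given $S_n$, the colors along $S_n$ form a necklace of length $|S_n|$, and the gaps are filled independently.

Fix a finite interval. With probability tending to 1 as $n\to\infty$, it lies in an arc that has endpoints in $S_n$ and contains at most $|S_n|-k$ points of $S_n$. By the necklace theorem applied to $S_n$, the law of the colors on the interval converges to that given by the construction in the lemma. By the necklace theorem applied to $\mathbb Z/n$, this law equals the $\mathsf{HL}$ marginal for all large $n$. ∎

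Since $Y$ is stationary, it does not matter which point of $S$ receives $Y_0$.

Call a word *proper* if adjacent letters differ. For a proper word $z$ of length $k+2$, define a law $K^z$ on colorings of $\{0,\dots,4\}$ as follows. Choose a uniform $k$-subset of $\{1,2,3\}$, color it together with $0$ and $4$ by $z$, and fill the gaps.

**Lemma 2 (erasure).** For any colors $a,c$ there is a word $w_{ac}$ of length 5 such that $K^z(w_{ac})\ge 1/24$ for every proper $z$ of length $k+2$ that begins with $a$ and ends with $c$.

*Proof.* Up to permuting the colors, there are four cases.

| $q$ | $(a,c)$ | all possible $z$ | $w_{ac}$ |
|---|---|---|---|
| 4 | (1,4) | 124, 134 | 12134 |
| 4 | (1,1) | 121, 131, 141 | 12341 |
| 3 | (1,2) | 1212, 1232, 1312 | 12312 |
| 3 | (1,1) | 1231, 1321 | 13231 |

In each row, every $z$ is obtained from $w_{ac}$ by deleting interior letters one at a time, keeping the word proper. For $q=4$, pass through 1234, 1231 or 1341. Reversing the deletions prescribes the subset, the order of at most two insertions, and their colors. This has probability at least $\frac13\cdot\frac12\cdot\frac14$. ∎

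We can therefore make the Doeblin splitting
$$K^z=\tfrac1{24}\,\delta_{w_{ac}}+\tfrac{23}{24}\,\widetilde K^z, \tag{1}$$
where $\widetilde K^z$ is a probability measure. The first term does not depend on the $k$ interior letters of $z$.

**The enriched process.** Let $U_i=(d_i,s_i,e_i,V_i)$ be i.i.d. with independent coordinates. Here $d_i,s_i$ are fair bits, $e_i$ is Bernoulli$(1/24)$, and $V_i$ is uniform on $[0,1]$. Put $S=\{i:s_i=1\}$. Call $[i,i+4]$ a **window** if

* $(d_i,\dots,d_{i+4})=(1,0,0,0,0)$, and
* $S$ contains $i$, $i+4$, and exactly $k$ points between them.

Windows are pairwise disjoint. Call the window **erased** if also $e_i=1$.

Let $\mathcal F$ record the positions of the windows and the part of $S$ outside their interiors. Given $\mathcal F$, the intersections of $S$ with the window interiors are independent uniform $k$-subsets. Also, with an $\mathcal F$-measurable choice of origin, $\mathcal F$ determines which indices of $Y$ go to each window and to each other point of $S$.

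By Lemma 1 and (1), the following procedure therefore produces $\mathsf{HL}$.

1. Use $Y$ to color the points of $S$ outside the window interiors, and fill all gaps outside windows.
2. Color each non-erased window according to $\widetilde K^z$, where $z$ is the corresponding block of $Y$.
3. Color each erased window by $w_{ac}$, where $a,c$ are its endpoint colors.

This procedure never reads the $k$ letters of $Y$ inside an erased window. The remaining letters form finite strings, separated by $k$ unread letters. By $k$-dependence, given $\mathcal F$ and $(e_i)$, these strings are independent, and each has the $\mathsf{HL}$ marginal of its length.

**The coding.** A **segment** is the interval from the right endpoint of one erased window to the left endpoint of the next. On each segment, use the variable $V_i$ at its left endpoint to sample the required string of $Y$ and to carry out steps 1 and 2. Then carry out step 3. This is an equivariant function of $U$ with law $\mathsf{HL}$.

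We have $R\le r$ whenever each of $[-r,-1]$ and $[1,r]$ contains two erased windows. Disjoint intervals of five sites are erased windows independently, with a fixed positive probability. Hence $R$ has exponential tails.

**The Markov chain.** After the right endpoint of an erased window, the variables $(d_i,s_i,e_i)$ start afresh. So the color words $W_j$ on successive segments are i.i.d. For a site between the start of segment $j$ and the start of segment $j+1$, let its state consist of $W_j$, $W_{j+1}$ and its distance from the start of segment $j$. These states form a stationary countable-state Markov chain, and the state determines the color. This proves Theorem A. ∎

## 3. The process of Theorem B

Let $A=\{0,1\}\times\{0,1,2\}$. Call the two coordinates of a letter its **bit** and its **trit**. Write $b(x)$ for the bit string of a word $x$.

### 3.1 Generic weights

Call a real function $\nu$ on words of length at least 2 **balanced** if summing it over the trit of any one letter gives zero. Define
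$$Z(x)=\sum_{\mathcal I}\prod_{I\in\mathcal I}\nu(x_I),\qquad P(x)=6^{-|x|}Z(x).$$
The sum is over all families $\mathcal I$ of pairwise disjoint subintervals of $[1,|x|]$ of length at least 2, including the empty family. In particular, $Z=1$ on words of length 0 or 1.

**Lemma 3.** If $\nu$ is balanced and $Z\ge0$, then $P$ gives the cylinder probabilities of a stationary 1‑dependent process whose bits are i.i.d. and fair.

*Proof.* Summing over the trit at one position kills every family that covers that position. Hence, for all words $u,v$ and each bit $\epsilon$,
$$\sum_{t=0}^2 Z\big(u\,(\epsilon,t)\,v\big)=3Z(u)Z(v).$$
So $\sum_{a\in A}P(uav)=P(u)P(v)$. This gives consistency (take $u$ or $v$ empty) and 1‑dependence. Summing over all trits leaves only the empty family, which gives the claim about the bits. ∎

Put $Z^\circ(x)=Z(x)-\nu(x)$ and $P^\circ(x)=6^{-|x|}Z^\circ(x)$. These depend only on the weights of words shorter than $x$.

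### 3.2 Spikes

Set
$$N_1=2^{20},\qquad N_{m+1}=2^{N_m/4},\qquad \delta_m=\frac1{80m^2}.$$
A **scale** is a power of two $n\ge N_1$. Its **class** is the $m$ with $N_m\le n<N_{m+1}$. Since $N_{m+1}/8\ge 2^{N_m/8}$, we have $m\le\log^*n$.

At each scale $n$ we will choose a set $G_n\subset A^n$ of words, called **spikes**, subject to two conditions.

* **(S1)** If $g,g'\in G_n$ and $0\le t\le n/2$, then the last $n-t$ bits of $g$ and the first $n-t$ bits of $g'$ form different strings, unless $g=g'$ and $t=0$.
* **(S2)** The bit string of a spike contains neither half of the bit string of any shorter spike of the same class.

Define $\nu$ by induction on length. If $b(x)=b(g)$ for a spike $g$ of class $m$, then $g$ is unique by (S1), and we set
$$\nu(x)=-\delta_m\,Z^\circ(g)\,(-\tfrac12)^{d(x,g)},$$
where $d$ is Hamming distance. Otherwise set $\nu(x)=0$. This function is balanced because $1-\frac12-\frac12=0$. For every spike $g$ of class $m$,
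$$P(g)=(1-\delta_m)P^\circ(g). \tag{2}$$

**Lemma 4.** For any sets $G_n$, possibly empty, that satisfy (S1) and (S2), we have $Z>0$. Moreover, for all nonempty words $u,v$,
$$\frac{Z(uv)}{Z(u)Z(v)},\ \frac{Z^\circ(uv)}{Z(u)Z(v)}\ \in[0.9,\,1.1]. \tag{3}$$

*Proof.* In a word $x$, call an interval $I$ an *occurrence* of class $m$ if $b(x_I)$ is the bit string of a spike of class $m$. Write $\delta(I)=\delta_m$.

We claim that no site lies in the left halves of two distinct occurrences $I,J$ of the same class. If $|I|=|J|$, they would overlap in more than half their length, contradicting (S1). If $|J|\le|I|/2$, the right half of $J$ would lie inside $I$, contradicting (S2). The same holds for right halves. So for each site $i$,
$$\sum_{\text{occurrences }I\ni i}\delta(I)\le 2\sum_m\delta_m<\frac1{20}. \tag{4}$$

We prove (3), and hence positivity, by induction on $n=|uv|$. Along with it we prove
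$$|\nu(uv)|\le1.1\,\delta_m Z(u)Z(v) \tag{5}$$
whenever $b(uv)$ is the bit string of a spike of class $m$. Assume both statements for lengths below $n$.

Classifying families by the interval, if any, that crosses the cut between $u$ and $v$ gives
$$Z(uv)-Z(u)Z(v)=\sum_{\substack{u=u_1u_2,\ v=v_1v_2\\ u_2,\,v_1\ \text{nonempty}}}Z(u_1)\,\nu(u_2v_1)\,Z(v_2). \tag{6}$$
Only occurrences contribute. By induction, an occurrence $I$ other than the whole word contributes at most
$$1.1\,\delta(I)\,Z(u_1)Z(u_2)Z(v_1)Z(v_2)\le 2\delta(I)\,Z(u)Z(v)$$
in absolute value. By (4), this proves (3) for $Z^\circ$ at length $n$.

Consequently, for a word $u'av'$ of length $n$ with $a$ a single letter, $Z^\circ(u'av')/(Z(u')Z(v'))$ lies in $[0.81,1.21]$. So changing one letter changes $Z^\circ$ by a factor of at most 2, and
$$Z^\circ(g)\le2^{d(x,g)}Z^\circ(x).$$
Therefore $|\nu(x)|\le\delta_mZ^\circ(x)$, which gives (5) at length $n$. The whole-word term of (6) now obeys the same bound as the other terms, and (4) gives (3) for $Z$. ∎

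### 3.3 Choosing the spikes

For a scale $n$ of class $m$, put
$$\ell=n/32,\qquad r=n/2^{14}=\ell/512,\qquad M_n=6^{2\ell}\le2^{n/6}.$$
Cut $x\in A^n$ into 32 **blocks** $x^1,\dots,x^{32}$ of length $\ell$. The **core** of a block is what remains after removing $2r$ letters from each end. Let
$$\omega(x)=\prod_{j=1}^{32}P(\operatorname{core}x^j).$$

Call a measure $\mu$ on $A^n$ **$C$-separable** if
$$\mu(x)=\omega(x)\int\prod_{j=1}^{32}h_j(x^j,\theta)\,d\lambda(\theta),$$
where $0\le h_j\le1$ and $\lambda$ is a positive measure of total mass at most $C$.

Let $\mathcal A_n\subset A^n$ be the set of words that (S2) permits as spikes, given the shorter spikes. We will have $|G_{n'}|=M_{n'}$ at every scale $n'$. Thus, under any law with i.i.d. fair bits, the complement of $\mathcal A_n$ has probability at most
$$n\sum_{\text{scales }n'\ge N_m}2M_{n'}2^{-n'/2}\ \le\ 2^{N_m/4}\cdot4\cdot2^{-N_m/3}\ =\ 4\cdot2^{-N_m/12}=:\beta_m. \tag{7}$$

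Write $\mu(\varphi)=\sum_x\mu(x)\varphi(x)$. The next lemma gives a test function that distinguishes $P$ from separable measures. It uses the standard union bound over product sets, as in the theory of randomness extractors [CG].

**Lemma 5.** The sets $G_n$ can be chosen to satisfy (S1) and (S2), so that at each scale $n$, of class $m$, there is a function $\varphi\ge0$ on $A^n$ with
$$P(\varphi)=1-\delta_m \tag{8}$$
and, for every $C$ and every $C$-separable $\mu$,
$$\mu(\varphi)\ge\mu(\mathcal A_n)-C\,2^{-\ell/4}. \tag{9}$$

*Proof.* Suppose the shorter spikes have been chosen. They determine $\omega$, $\mathcal A_n$ and $P^\circ$ on $A^n$. Lemmas 3 and 4, applied to the shorter spikes alone, show that $P^\circ$ is a strictly positive probability measure on $A^n$ with i.i.d. fair bits. In particular, $P^\circ(\mathcal A_n)\ge1/2$ by (7).

Sample $g_1,\dots,g_{M_n}$ independently from $P^\circ(\cdot\mid\mathcal A_n)$. Condition (S2) then holds automatically.

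For independent strings of fair bits, each coincidence forbidden by (S1) has probability $2^{-(n-t)}\le2^{-n/2}$. This includes self-overlaps with $t\ge1$. The conditioning increases these probabilities by a factor of at most 4. So the samples are distinct and satisfy (S1), except with probability at most
$$4nM_n^2\,2^{-n/2}\le4n\,2^{-n/6}<\tfrac12.$$

Split a word $x$ into its 32 cores and $128r$ single letters. Repeated use of (3) gives
$$P^\circ(x)\ge6^{-128r}(0.9)^{128r+31}\omega(x)\ge8^{-128r}\omega(x)=2^{-3\ell/4}\omega(x).$$
Let $B=B_1\times\dots\times B_{32}$ be a box, with $B_j\subset A^\ell$. The variables $\mathbf 1_B(g_i)\,\omega(g_i)/P^\circ(g_i)$ are independent, lie in $[0,2^{3\ell/4}]$, and have mean at least $\omega(B\cap\mathcal A_n)$. By Hoeffding's inequality,
$$\frac1{M_n}\sum_i\mathbf 1_B(g_i)\frac{\omega(g_i)}{P^\circ(g_i)}\ \ge\ \omega(B\cap\mathcal A_n)-2^{-\ell/4} \tag{10}$$
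fails with probability at most $\exp(-2M_n4^{-\ell})=\exp(-2\cdot9^\ell)$. There are at most $2^{32\cdot6^\ell}$ boxes, and $\ell\ge2^{15}$. So (10) holds for all boxes with probability greater than $1/2$.

Fix an outcome with both properties. Let $G_n=\{g_1,\dots,g_{M_n}\}$ and
$$\varphi(x)=\frac{\mathbf 1[x\in G_n]}{M_nP^\circ(x)}.$$
Then (8) follows from (2). A product $\prod_jh_j(x^j)$ with $0\le h_j\le1$ is the average, over $t\in[0,1]^{32}$, of the indicators of the boxes $\prod_j\{h_j>t_j\}$. Integrating (10) over $t$ and $\theta$ gives (9). ∎

Let $X$ be the resulting stationary 1‑dependent process.

## 4. Proof of Theorem B

Throughout, $n$ is a large scale of class $m$, and $\ell,r,\varphi$ are as above. As $n\to\infty$, both $\beta_m$ and $r^{32}2^{-\ell/4}$ are $o(\delta_m)$.

### (a) Finitary codings

Suppose $X=\Phi(U)$, and let $R_i$ be the coding radius at site $i$. Define
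$$\mu(x)=\mathbb P\big(X_{[1,n]}=x,\ R_i\le r\text{ for all }i\in[1,n]\big).$$

We claim that $\mu$ is 1‑separable. Let $\theta$ be the restriction of $U$ to
$$\bigcup_{j=0}^{32}\,(j\ell-r,\ j\ell+r].$$
Let $E_j(w)$ be the event that $X$ equals $w$ on block $j$ and $R_i\le r$ throughout that block. It depends only on $U$ in $((j-1)\ell-r,\ j\ell+r]$. So the events for different blocks are conditionally independent given $\theta$.

The event $E_j(w)$ implies the corresponding event for the core of block $j$. That event depends only on $U$ in $((j-1)\ell+r,\ j\ell-r]$, so it is independent of $\theta$. Therefore
$$\mathbb P(E_j(w)\mid\theta)\le P(\operatorname{core}w),$$
which proves the claim.

Since $\mu\le P$, equations (7)–(9) give
$$1-\delta_m\ \ge\ \mu(\varphi)\ \ge\ 1-n\,\mathbb P(R>r)-\beta_m-2^{-\ell/4}.$$
Hence $\mathbb P(R>r)\ge\delta_m/(2n)$ for all large scales. Now $n=2^{14}r$ and $m\le\log^*n$, and $r$ runs through all large powers of two. Monotonicity in $r$ gives (a). ∎

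### (b) Countable Markov chains

Suppose $X_i=f(\Xi_i)$, where $\Xi$ is a stationary countable-state Markov chain. Fix a state $o$ with $p=\mathbb P(\Xi_0=o)>0$. Write $\mathbb P_y$ for the law of the chain given $\Xi_0=y$, and let $T$ be the first positive time at which it visits $o$. Kac's lemma gives $\mathbb E_oT\le1/p$. We will contradict this.

Let $\Gamma$ be the event that $\Xi$ visits $o$ among the first $r$ sites of each block, among the last $r$ sites of each block, and in $[n+1,n+r]$. For $\sigma\in[-r,0]$, put
$$\mu_\sigma(x)=\mathbb P\big(X_{[1,n]}=x,\ \Gamma\ \big|\ \Xi_\sigma=o\big).$$

**Step 1: some $\sigma$ has $\mu_\sigma(\varphi)\le1-\delta_m$.** Let $\gamma=\min_\sigma\mu_\sigma(\varphi)$, let $J_i=i(n+r+1)+[1,n]$, and set
$$a_K=\min_{\sigma\in[-r,0]}\mathbb E\Big[\prod_{i=0}^{K-1}\varphi(X_{J_i})\ \Big|\ \Xi_\sigma=o\Big].$$
Without the conditioning, the words $X_{J_i}$ are independent by 1‑dependence. So (8) gives $a_K\le(1-\delta_m)^K/p$.

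Let $\tau$ be the first visit to $o$ after time $n$. Both $\Gamma$ and $X_{J_0}$ are determined by the path up to $\tau$. On $\Gamma$ we have $\tau-(n+r+1)\in[-r,0]$. The strong Markov property therefore gives $a_{K+1}\ge\gamma a_K$.

Thus $\gamma^K\le(1-\delta_m)^K/p$ for every $K$, and so $\gamma\le1-\delta_m$.

**Step 2: each $\mu_\sigma$ is $(r/p)^{32}$-separable.** For states $y,y'$ and $w\in A^\ell$, let
$$\kappa(y,w,y')=\mathbb P_y\big(X_{[1,\ell]}=w,\ \Xi_\ell=y',\ \Xi\text{ visits }o\text{ in both }[1,r]\text{ and }(\ell-r,\ell]\big).$$
Decompose according to the first visit to $o$ in $[1,r]$, and take a union bound over the time of a visit in $(\ell-r,\ell]$. The core lies between these two times. Conditioning the stationary chain to be at $o$ at a given time increases probabilities by a factor of at most $1/p$. Hence the Markov property gives
$$\kappa(y,w,y')\le P(\operatorname{core}w)\,\rho(y'),\qquad\text{where}\quad \rho(y')=\frac1p\sum_{t=0}^{r-1}\mathbb P_o(\Xi_t=y').$$
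The measure $\rho$ has total mass $r/p$. Summing over the states at the block boundaries,
$$\mu_\sigma(x)=\sum_{y_0,\dots,y_{32}}\mathbb P(\Xi_0=y_0\mid\Xi_\sigma=o)\ \mathbb P_{y_{32}}(T\le r)\prod_{j=1}^{32}\kappa(y_{j-1},x^j,y_j).$$
Write each factor $\kappa(y_{j-1},x^j,y_j)$ as $P(\operatorname{core}x^j)\,\rho(y_j)\,h_j$ with $0\le h_j\le1$. This is the required form, with $\theta=(y_0,\dots,y_{32})$.

**Step 3: the contradiction.** Given $\Xi_\sigma=o$, if $\Gamma$ fails, then some visit to $o$ in $[\sigma,n]$ is followed by a return time greater than $r$. By a union bound and (7),
$$\mu_\sigma(\mathcal A_n)\ge1-2n\,\mathbb P_o(T>r)-\beta_m/p.$$
Combining this with Steps 1 and 2 and with (9),
$$1-\delta_m\ \ge\ 1-2n\,\mathbb P_o(T>r)-\beta_m/p-(r/p)^{32}2^{-\ell/4}.$$
So $\mathbb P_o(T>r)\ge\delta_m/(4n)$ for all large scales. As in part (a), it follows that
$$\mathbb P_o(T>t)\ge\frac{c}{t(\log^*t)^2}$$
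for all large $t$. Hence $\mathbb E_oT=\infty$, a contradiction. ∎

## References

[AL] A. Ayyer and S. Linusson, *Reverse juggling processes*, Random Structures Algorithms 55 (2019), 56–72.

[BB] H. C. P. Berbee and R. C. Bradley, *A limitation of Markov representation for stationary processes*, Stochastic Process. Appl. 18 (1984), 33–45.

[CG] B. Chor and O. Goldreich, *Unbiased bits from sources of weak randomness and probabilistic communication complexity*, SIAM J. Comput. 17 (1988).

[H] A. E. Holroyd, *One-dependent coloring by finitary factors*, Ann. Inst. Henri Poincaré Probab. Stat. 53 (2017), 753–765. arXiv:1411.1463.

[HHL18] A. E. Holroyd, T. Hutchcroft and A. Levy, *Finitely dependent cycle coloring*, Electron. Commun. Probab. 23 (2018). arXiv:1707.09374.

[HHL20] A. E. Holroyd, T. Hutchcroft and A. Levy, *Mallows permutations and finite dependence*, Ann. Probab. 48 (2020). arXiv:1706.09526.

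[HL] A. E. Holroyd and T. M. Liggett, *Finitely dependent coloring*, Forum Math. Pi 4 (2016). arXiv:1403.2448.

[S] Y. Spinka, *Finitely dependent processes are finitary*, Ann. Probab. 48 (2020), 2088–2117. arXiv:1901.00123.
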